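\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\newcommand{\BB}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\title{Large perturbations of finite index intermediate C*-subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $C\subseteq A,B\subseteq D$ be unital C*-algebras, where $C$ has finite index in $A$ and $B$ is the range of a conditional expectation. We show that $A$ and $B$ are conjugate by a unitary commuting with $C$ whenever their Kadison--Kastler distance is less than $\sqrt{2/3}$, with a linear estimate for the unitary. The threshold takes the optimal value $1$ if the index has norm less than $4$, or if $C$ has no finite dimensional representations. In the latter case every near inclusion with constant $\gamma<1$ is implemented by a unitary within $2\gamma+3\gamma^2$ of the identity, and the coefficient $2$ is optimal. For general $C$, near inclusions are implemented below $1/\sqrt2$ and need not be implemented at $2\sqrt2/3$.
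\end{abstract}

\section{Introduction}

Kadison and Kastler \cite{KK} compared two operator algebras through the Hausdorff distance $d$ between their unit balls, and asked whether close algebras must be unitarily conjugate. For von Neumann algebras the unitary can be taken near the identity. The injective case goes back to the 1970s (see \cite{Ch1}), and a general proof has recently been announced \cite{O1}. C*-algebras are less rigid. Close separable nuclear algebras are conjugate \cite{CSSWW}, but not always by a unitary near the identity \cite{Jo}, and separable counterexamples to conjugacy are announced in \cite{O2}.

A common subalgebra of finite index restores rigidity. Suppose that $C\subseteq A,B\subseteq D$, that there is a finite index conditional expectation of $A$ onto $C$, and that there is a conditional expectation $E$ of $D$ onto $B$. Building on work of Ino and Watatani \cite{IW}, Dickson \cite[Theorem 3.7]{Di} proved that if $E$ is faithful and $d=d(A,B)<10^{-6}$, then $uAu^*=B$ for a unitary $u\in C'\cap D$ with $\|u-1\|\le16\sqrt{110}\,d^{1/2}+880d$. Ghosh and Kumar \cite[Lemma 4.2]{GK} obtain $\|u-1\|\le 20d_{\rm cb}$ when the completely bounded distance $d_{\rm cb}\ge d$ is less than $1/11$.

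Our main result (Theorem \ref{main}) gives such a unitary, for arbitrary $C$ and without faithfulness of $E$, whenever
\[
d<\sqrt{2/3}=0.816\ldots,\qquad\text{with}\qquad \|u-1\|\le 4d+24d^2 .
\]
More precisely, the threshold is $\sqrt{2k/(2k+1)}$, where $k\in\{1,2,\dots,\infty\}$ depends only on the finite dimensional representations of the inclusion $C\subseteq A$. It equals $1$, which is best possible, if the index has norm less than $4$ or if $C$ has no finite dimensional representations. We have not been able to decide whether $d<1$ suffices for every $C$.

For one-sided near inclusions the corresponding question has a negative answer. A near inclusion of $A$ in $B$ with constant $\gamma<1/\sqrt2$ is always implemented by a unitary (Theorem \ref{near}), but there is a topological obstruction at $2\sqrt2/3$ (Example \ref{bundle}). If $C$ has no finite dimensional representations, then every $\gamma<1$ is allowed, and $\|u-1\|\le2\gamma+3\gamma^2$ with optimal leading coefficient.

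As in \cite{Ch2,IW,Di}, we average the Jones projection of $B$ into the commutant of $A$ and take a spectral projection. In those papers the spectral gap exists because the average is close to the Jones projection. We obtain the gap directly, by passing to irreducible representations and adapting the inequality of Knill and Laflamme between pure state fidelity and entanglement fidelity \cite{KL,BKN}. At large distances, a count of multiplicities then replaces the norm estimates that would usually identify the two projections.

Section 2 establishes the spectral gap, and Section 3 constructs the unitary. Section 4 contains examples that limit further improvement.

\section{Averaging Over a Quasi-basis}

All inclusions and representations are unital, and a \emph{symmetry} is a self-adjoint unitary. Maps and their normal extensions to biduals are denoted by the same letter. We write $A\subseteq_\gamma B$ if $\dist(a,B)\le\gamma\|a\|$ for all $a\in A$. This says that the quotient map $A\to D/B$ has norm at most $\gamma$, so it implies $A^{**}\subseteq_\gamma B^{**}$. If $d(A,B)\le\gamma$, then $A\subseteq_\gamma B$ and $B\subseteq_\gamma A$.

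\begin{defn}[\cite{Wa}]
A conditional expectation $E_C:A\to C$ has \emph{finite index} if there are $v_1,\dots,v_n\in A$ with $a=\sum_iv_iE_C(v_i^*a)$ for all $a\in A$. Its \emph{index} $T=\sum_iv_iv_i^*$ is central and invertible in $A$.
\end{defn}

Fix such an expectation, and put
\[
m_i=T^{-1/2}v_i,\qquad M=(m_1,\dots,m_n),\qquad \lambda(a)=(E_C(v_i^*av_j))_{ij}\in M_n(C).
\]
Then $MM^*=1$, $aM=M\lambda(a)$ and $\lambda(a^*)=\lambda(a)^*$. Thus $f=M^*M$ is a projection in $M_n(A)$, and in any representation of $A$ the formula
\[
P(x)=\sum_im_ixm_i^*,\qquad x\in C',
\]
defines a conditional expectation of $C'$ onto $A'$. We need two standard inequalities:
\begin{equation}\label{pp}
a^*a\le\|T\|E_C(a^*a)\quad(a\in A),\qquad x\le\|T\|P(x)\quad(0\le x\in C').
\end{equation}
For the first, write $a$ as the row $(v_i)$ times the column $(E_C(v_i^*a))$. For the second, the column $\xi=(E_C(v_i^*))$ over $C$ satisfies $\xi^*\xi=1$ and $M\xi=T^{-1/2}$. Hence $\diag(x)\ge\xi x\xi^*$, where $\diag(x)=x\otimes1_n$. This gives $P(x)\ge T^{-1/2}xT^{-1/2}$, and $P(x)$ commutes with $T$.

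\begin{lem}\label{finite}
\begin{enumerate}
\item The restriction to $C$ of an irreducible representation $\pi$ of $A$ is a finite direct sum of irreducible representations. Each multiplicity $r$ satisfies $r^2\le\|T\|$.
\item If $p$ is a minimal projection of $C^{**}$, then $pA^{**}p$ is finite dimensional.
\item The minimal projections of $C^{**}$ and those of $A^{**}$ have the same supremum $z$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\pi(C)'$ the map $P$ is a state, which we denote by $\rho_\pi$. By \eqref{pp} it is at least $\|T\|^{-1}$ on every nonzero projection, so $\pi(C)'$ is finite dimensional. In a summand $M_r$, choose matrix units $e_{ij}$ with $\rho_\pi(e_{ij})=\delta_{ij}\mu_i$. In the representation $\pi\otimes1_r$, the positive operator $x=\sum_{i,j}(\mu_i\mu_j)^{-1/2}e_{ij}\otimes e_{ij}$ has $P(x)=1$ and $\|x\|=\sum_i\mu_i^{-1}\ge r^2$. With \eqref{pp} this proves (1).

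The expectation $E_C$ maps $pA^{**}p$ onto $\mathbb Cp$, so (2) follows in the same way from the first inequality in \eqref{pp}. Let $z_C$ and $z_A$ be the suprema in (3). By (2), $z_C\le z_A$. By (1), $\pi(z_C)=1$ for every irreducible $\pi$, so $z_A\le z_C$.
\end{proof}

\begin{defn}\label{kappa}
Let $k$ be the least dimension of an irreducible representation $\sigma$ of $C$ that occurs with multiplicity greater than $\dim\sigma$ in some irreducible representation of $A$. Put $k=\infty$ if there is no such $\sigma$, and set
\[
\kappa=\Big(1+\frac1{2k}\Big)^{1/2}\le\sqrt{3/2}.
\]
\end{defn}

By Lemma \ref{finite}, $\kappa=1$ if $\|T\|<(1+\dim\sigma)^2$ for every irreducible representation $\sigma$ of $C$. This holds if $\|T\|<4$, and if $C$ has no finite dimensional representations.

The following estimate takes the place of the row metric estimate in \cite{Di}.

\begin{thm}\label{matrix}
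If $C\subseteq A,B\subseteq D$ and $A\subseteq_\gamma B$, then $\dist(2f-1,M_n(B))\le\kappa\gamma$.
\end{thm}

We prove it by reducing to irreducible representations. Whenever $A$ acts on a Hilbert space $H$, the subspace $zH$ reduces both $A$ and $C'$, since $z$ is central in $A^{**}$ and lies in $C^{**}$. It decomposes as
\[
zH=\bigoplus_\pi H_\pi\otimes K_\pi
\]
over the classes of irreducible representations of $A$. The compression of $x\in C'$ to $H_\pi\otimes K_\pi$ lies in $\pi(C)'\otimes\BB(K_\pi)$. For a state $\rho$ of $\pi(C)'$, let $x_\rho\in\BB(K_\pi)$ be the image of this compression under $\rho\otimes{\rm id}$. Then
\begin{equation}\label{slice}
P(x)|_{zH}=\bigoplus_\pi 1\otimes x_{\rho_\pi}.
\end{equation}

\begin{lem}\label{atomic}
Let $A\to\cD$ be a unital *-homomorphism into a C*-algebra. Let $x\in C'\cap\cD$ be self-adjoint, and let $\mu$ be in its spectrum. Then there are an irreducible representation of $\cD$, a minimal projection $p\in C^{**}$ and a unit vector $\psi$ with $p\psi=\psi$ and $x\psi=\mu\psi$. Consequently, in the universal representation of $\cD$ on $H$, restriction to $zH$ is faithful on $C'\cap\cD$.
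\end{lem}

\begin{proof}
Extend the character $x\mapsto\mu$ to a pure state of $C^*(C,x)$. Since $x$ is central in this algebra, it is scalar in the associated irreducible representation. The state is therefore pure on $C$. Let $p$ be its support in $C^{**}$, extend the state to a pure state of $\cD$, and let $\psi$ be the GNS vector.
\end{proof}

Write $\delta(x)=\sup\{\|ax-xa\|:a\in A,\ \|a\|\le1\}$. By Kaplansky's density theorem the supremum may be taken over $A''$. If $A\subseteq_\gamma B$, then $\delta(s)\le2\gamma$ for every unitary $s\in B'$.

The next proof is the random phase argument of \cite[Theorem 5.3]{KL} and \cite[Theorem 2]{BKN}. We modify it to take advantage of the fact that $s$ commutes with $C$.

\begin{lem}\label{gap}
Let $A$ act on $H$, and let $s\in C'$ be a symmetry with $\delta(s)\le2\gamma$. Then $(s_\rho)^2\ge1-\kappa^2\gamma^2$ for every irreducible $\pi$ and every state $\rho$ of $\pi(C)'$. Moreover $P(s)^2\ge1-\kappa^2\gamma^2$.
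\end{lem}

\begin{proof}
Fix a unit vector $\eta\in K_\pi$. For $x,y\in H_\pi$ define $S(x,y)\in K_\pi$ by
\[
\langle S(x,y),\eta'\rangle=\langle s(x\otimes\eta),y\otimes\eta'\rangle .
\]
If $x$ is a unit vector, the projection $g$ onto $x\otimes K_\pi$ lies in $A''$, so $\|(1-g)sg\|\le\frac12\|[2g-1,s]\|\le\gamma$. Hence
\begin{equation}\label{pure}
\|S(x,x)\|^2\ge1-\gamma^2,\qquad\sum_l\|S(x,y_l)\|^2\le\gamma^2
\end{equation}
for every orthonormal family $(y_l)$ orthogonal to $x$.

Write $H_\pi=\bigoplus_jH_{\sigma_j}\otimes\mathbb C^{r_j}$, so that $\pi(C)'=\bigoplus_j1\otimes M_{r_j}$. Let the density of $\rho$ on $M_{r_j}$ have eigenvalues $\mu_{ji}$ and orthonormal eigenvectors $\epsilon_{ji}$. For each summand on which $\rho$ is nonzero we form groups of weighted unit vectors.
\begin{itemize}
\item If $r_j\le\dim\sigma_j$, choose orthonormal $\chi_1,\dots,\chi_{r_j}\in H_{\sigma_j}$. Form one group, whose only member is the normalisation of $\sum_i\mu_{ji}^{1/2}\chi_i\otimes\epsilon_{ji}$, with weight $\sum_i\mu_{ji}$.
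\item Otherwise $k\le\dim\sigma_j<\infty$. For each of $k$ orthonormal vectors $\chi\in H_{\sigma_j}$, form the group $(\chi\otimes\epsilon_{ji})_i$, with weights $\mu_{ji}/k$.
\end{itemize}
Together these vectors form an orthonormal family $(x_l)$ with weights $w_l$, and $\rho=\sum_lw_l\omega_{x_l}$ on $\pi(C)'$, where $\omega_x$ denotes a vector state. Each group is a singleton or has total weight at most $1/k$. Also $S(x_l,x_{l'})=0$ when $x_l$ and $x_{l'}$ lie in different groups.

Apply the first inequality of \eqref{pure} to $x=\sum_lw_l^{1/2}\zeta_lx_l$, and average over independent uniform phases $\zeta_l$. Parseval's identity gives
\[
1-\gamma^2\le\|s_\rho\eta\|^2+\sum_{l\ne l'}w_lw_{l'}\|S(x_l,x_{l'})\|^2 .
\]
Singletons contribute nothing to the last sum. Consider another group, with total weight $w$ and largest weight $w_1$. By the second inequality of \eqref{pure}, the terms with $l=1$ contribute at most $\gamma^2w_1(w-w_1)$, and so do the remaining terms of the group. The group therefore contributes at most $\gamma^2w^2/2\le\gamma^2w/(2k)$. Summing over the groups gives $\|s_\rho\eta\|^2\ge1-\kappa^2\gamma^2$.

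The last assertion follows from the first, \eqref{slice}, and Lemma \ref{atomic} with $\cD=C^*(A,s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
By the Hahn--Banach theorem and the Jordan decomposition, the distance equals $\omega_1(f)-\omega_2(f)$ for two states of $M_n(D)$ that agree on $M_n(B)$. The direct sum of their GNS representations is the amplification of a representation of $D$. Let $\psi_1,\psi_2$ be the two GNS vectors. Interchanging $b\psi_1$ and $b\psi_2$ for $b\in M_n(B)$, and fixing the orthogonal complement, defines a symmetry commuting with $M_n(B)$. It has the form $\diag(s)$ with $s\in B'$. By Lemma \ref{gap},
\[
\omega_1(f)-\omega_2(f)\le\|[f,\diag(s)]\|=\|(1-f)\diag(s)M^*\|=\|1-P(s)^2\|^{1/2}\le\kappa\gamma.\qedhere
\]
\end{proof}

To estimate the unitary we use two familiar devices on $zH$. One is averaging over an amenable group. The other is the distance formula \cite[Proposition 2.1]{Ch3}: $\dist(x,A')$ is half the completely bounded norm of the map $a\mapsto[a,x]$ on $A$.

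\begin{lem}\label{comm}
Let $A$ act on $H=zH$, and let $s\in C'$ be a unitary with $\delta(s)\le2\gamma$.
\begin{enumerate}
\item If $\gamma<1/\sqrt2$, then $\dist(s,A')\le2\gamma\sqrt{1-\gamma^2}<1$.
\item If $C$ has no finite dimensional representations, then $\dist(s,A')\le\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $c=1-2\gamma^2>0$. Every unitary $v\in A''$ satisfies $\re(s^*vsv^*)\ge c$. The algebra $A''$ is a product of type I factors, so it is generated by the locally finite group of finitely supported signed permutation matrices that it contains. Averaging $vsv^*$ over this group gives a contraction $y\in A'$ with $\re(s^*y)\ge c$. Then $\|s-cy\|^2\le1-c^2$.

(2) By Lemma \ref{finite}, $C''$ is a product of infinite type I factors. For each $m$ it contains isometries $w_1,\dots,w_m$ with orthogonal ranges. The isometric map $\Theta((x_{ij}))=\sum_{i,j}w_ix_{ij}w_j^*$ sends $M_m(A)$ into $A''$, and $\Theta([a,\diag(s)])=[\Theta(a),s]$. Thus $a\mapsto[a,s]$ has completely bounded norm at most $2\gamma$, and the distance formula applies.
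\end{proof}

\section{Improved Constants for Dickson's Theorem}

Throughout this section $C\subseteq A,B\subseteq D$, the expectation $E_C:A\to C$ has finite index, and $E:D\to B$ is a conditional expectation, not necessarily faithful.

Let $\cE$ be the Hilbert $B$-module obtained by separating and completing $D$ for the inner product $E(x^*y)$. The algebra $D$ acts on $\cE$ by left multiplication. The inclusion $J:B\to\cE$ is an adjointable isometry with $bJ=Jb$ for $b\in B$ and $J^*xJ=E(x)$ for $x\in D$. The Jones projection $e=JJ^*$ commutes with $B$, and
\[
exe=E(x)e\quad(x\in D),\qquad e\BB(\cE)e=Be .
\]
If $A\subseteq_\gamma B$ and $\kappa\gamma<1$, then Lemma \ref{gap} applied to $2e-1$ shows that $1/2$ is not in the spectrum of $P(e)$. We may then define
\[
q=1_{(1/2,1]}(P(e))\in A'\cap\BB(\cE).
\]
Our first lemma controls polar decompositions at every distance less than $1$.

\begin{lem}\label{polar}
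Let $F:\mathcal M\to\mathcal N$ be a conditional expectation of unital C*-algebras, and let $s\in\mathcal M$ be a unitary with $\dist(s,\mathcal N)<1$.
\begin{enumerate}
\item There is a unitary $w_0\in\mathcal N$, self-adjoint if $s$ is, such that $\re(w_0^*s)$ is positive and invertible.
\item $F(s)$ is invertible, and its unitary part $w$ satisfies $\|s-w\|\le2\dist(s,\mathcal N)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $v$ is unitary and $h$ is positive and invertible, then
\begin{equation}\label{lyap}
\re(vh)\ge ch\quad\Longrightarrow\quad\re v\ge c .
\end{equation}
Indeed, for $\mu$ in the spectrum of $v$, choose a state $\omega$ with $\omega(v)=\mu$. Then $\omega(vh)=\mu\,\omega(h)$, so $\re\mu\ge c$.

Take $y\in\mathcal N$ with $\varepsilon=\|s-y\|<1$, self-adjoint if $s$ is, and put $c=\sqrt{1-\varepsilon^2}$. The element $y=w_0|y|$ is invertible, and
\[
2\re(s^*w_0|y|)\ge c^2+|y|^2\ge2c|y| .
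\]
By \eqref{lyap}, $\re(w_0^*s)\ge c$, which proves (1). Applying $F$ gives $\re(w_0^*F(s))\ge c\ge c|F(s)|$. Hence $F(s)$ is invertible, and \eqref{lyap} gives $\re(w_0^*w)\ge c$. A unitary with real part at least $c$ lies within $\varepsilon$ of $c1$. Therefore $\|s-w\|\le2\varepsilon$, and we take the infimum over $y$.
\end{proof}

We next pass from $q$ to a unitary. The definition of $\phi$ below follows \cite{Ch2,IW,Di}, while the invertibility of the intertwiner comes from Theorem \ref{matrix}.

\begin{lem}\label{unitary}
Suppose that $A\subseteq_\gamma B$, that $\kappa\gamma<1$, and that $\varepsilon=\|e-q\|<1$. Then there is a unitary $u_0\in C'\cap C^*(A,B)$ with $u_0Au_0^*\subseteq B$ and $\delta(u_0)\le2\gamma+3\varepsilon^2$.
\end{lem}

\begin{proof}
The element $h=(J^*qJ)^{1/2}\in C'\cap B$ satisfies $0\le1-h\le1-h^2\le\varepsilon^2$. Hence $W=qJh^{-1}$ is an isometry. Since $qeq$ is invertible in $q\BB(\cE)q$, we have $WW^*=q$. Thus $\phi(a)=W^*aW$ defines a *-homomorphism $A\to B$ fixing $C$, and $aW=W\phi(a)$. Moreover
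\[
E(a)=h\phi(a)h+J^*(1-q)a(1-q)J ,
\]
so $\|E(a)-\phi(a)\|\le3\varepsilon^2\|a\|$. Since $\|E(a)-a\|\le2\gamma\|a\|$, it remains only to implement $\phi$ by a unitary in $C^*(A,B)$.

The operator $X=(m_1J,\dots,m_nJ):B^n\to\cE$ satisfies
\[
XX^*=P(e),\qquad X^*X=E^{(n)}(f),\qquad aX=X\lambda(a),
\]
where $E^{(n)}$ is the amplification of $E$. By Theorem \ref{matrix} and Lemma \ref{polar}, the projection $q_0=1_{(1/2,1]}(X^*X)\in M_n(B)$ satisfies $\|f-q_0\|\le\kappa\gamma$. The partial isometry $Z$ in the polar decomposition of $Xq_0$ has $Z^*Z=q_0$, $ZZ^*=q$ and $aZ=Z\lambda(a)$. Hence the column $Y=Z^*W\in M_{n,1}(B)$ satisfies
\[
Y^*Y=1,\qquad YY^*=q_0,\qquad\lambda(a)Y=Y\phi(a).
\]
Put $x=MY\in C^*(A,B)$. Then $ax=x\phi(a)$, and both $x^*x=Y^*fY$ and $xx^*=Mq_0M^*$ are at least $1-\kappa\gamma$. So $x$ is invertible, and $|x|$ commutes with $\phi(A)$. Writing $x=u_0^*|x|$ gives $\phi(a)=u_0au_0^*$.
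\end{proof}

This is enough to treat near inclusions.

\begin{thm}\label{near}
Let $C\subseteq A,B\subseteq D$ be unital inclusions with a finite index conditional expectation $A\to C$ and a conditional expectation $D\to B$. Suppose that $A\subseteq_\gamma B$. There is a unitary $u\in C'\cap C^*(A,B)$ with $uAu^*\subseteq B$ in each of the following cases.
\begin{enumerate}
\item If $\gamma<1/\sqrt2$, with $\|u-1\|\le4\gamma+24\gamma^2$.
\item If $C$ has no finite dimensional representations and $\gamma<1$, with $\|u-1\|\le2\gamma+3\gamma^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\nu=2$ in case (1) and $\nu=1$ in case (2). In both cases $\kappa\gamma<1$. Let $\cD$ be as in Lemma \ref{atomic}, and let $s\in C'\cap\cD$ be a unitary with $\delta(s)\le2\beta$, where $\nu\beta^2<1$. Apply Lemmas \ref{comm} and \ref{polar} to $P:C'\to A'$ on $zH$, where $C'\cap\cD$ acts faithfully. We find that $P(s)$ is invertible, and that its unitary part $w\in A'\cap\cD$ satisfies
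\begin{equation}\label{correct}
\|s-w\|\le2\nu\beta,\qquad\|s-w\|<2 .
\end{equation}
For $s=2e-1$ and $\beta=\gamma$ we have $w=2q-1$, so $\|e-q\|\le\nu\gamma$ and $\|e-q\|<1$. Lemma \ref{unitary} provides $u_0$ with $\delta(u_0)\le2\beta$, where now $2\beta=2\gamma+3\nu^2\gamma^2$. The bound to be proved is $2\nu\beta$. If $\nu\beta\ge1$, take $u=u_0$. Otherwise apply \eqref{correct} to $s=u_0$ in $\cD=C^*(A,B)$, and take $u=u_0w^*$.
\end{proof}

To pass beyond $1/\sqrt2$ for general $C$ we use the reverse near inclusion. Note that
\begin{equation}\label{onto}
B\subseteq_\gamma A\ \text{ and }\ \gamma<1\quad\Longrightarrow\quad E(A)=B\ \text{ and }\ E(A^{**})=B^{**}.
\end{equation}
Indeed, fix $\gamma<\gamma_1<1$. For $b\in B$ there is $a\in A$ with $\|a\|\le2\|b\|$ and $\|E(a)-b\|\le\gamma_1\|b\|$. Iterating gives $E(A)=B$, and the second adjoint of a surjection is surjective.

\begin{lem}\label{count}
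If $A\subseteq_\gamma B$, $B\subseteq_\gamma A$ and $\kappa\gamma<1$, then $\|e-q\|<1$.
\end{lem}

\begin{proof}
Suppose that $\|e-q\|=1$. Lemma \ref{atomic} gives an irreducible representation of $\BB(\cE)$ on $H$, a minimal projection $p\in C^{**}$, and a unit vector $\psi\in pH$ with $(e-q)\psi=\pm\psi$. Thus $\psi$ is in the range of one of $e,q$ and in the kernel of the other. Both projections commute with $p$. We will show that $e:qpH\to epH$ is bijective. Its adjoint $q:epH\to qpH$ is then bijective too, which contradicts the existence of $\psi$.

\emph{Matching the summands.} The algebras $A_p=pA^{**}p$ and $B_p=pB^{**}p$ are finite dimensional by Lemma \ref{finite} and \eqref{onto}. Each is nearly contained in the other with constant $\gamma$. The map $E$ is an expectation of $pD^{**}p$ onto $B_p$. Since $A_p$ is injective, there is also an expectation $F$ of $pD^{**}p$ onto $A_p$.

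For a projection $g$ in either algebra, let $\rk g$ be its vector of ranks in the simple summands. If $g\in A_p$, then $1/2$ is not an eigenvalue of $E(g)$, by Lemma \ref{polar}. The projections of a given rank form a connected set, so
\[
\alpha(\rk g)=\rk1_{(1/2,1]}(E(g))
\]
is well defined. The map $\alpha$ preserves order by the min-max principle. In the same way $F$ defines an order preserving map $\alpha'$ in the other direction.

Call projections $g\in A_p$ and $g'\in B_p$ partners if $\re((2g-p)(2g'-p))$ is positive and invertible in $pD^{**}p$. By Lemma \ref{polar}, every projection in either algebra has a partner. Applying $E$ to this condition shows that $2E(g)-p$ is positive definite on the range of $g'$ and negative definite on the range of $p-g'$. Hence $\alpha(\rk g)=\rk g'$, and likewise $\alpha'(\rk g')=\rk g$.

So $\alpha$ is an order isomorphism between two products of finite chains. It matches their atoms. It also matches the chains, because the $i$th chain consists of the elements that dominate no atom other than the $i$th. We may therefore index the summands so that $A_p$ and $B_p$ are both isomorphic to $\bigoplus_iM_{r_i}$, with the following property: if $g$ is minimal in the $i$th summand of $A_p$, then $1_{(1/2,1]}(E(g))$ is minimal in the $i$th summand of $B_p$.

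\emph{Counting dimensions.} Since $e\BB(\cE)e=Be$, the algebra $B$ acts irreducibly on $eH$ unless $eH=0$. Thus $B_p$ maps onto $\BB(epH)$. Either $epH=0$, or exactly one summand $i_0$ acts nontrivially and $\dim epH=r_{i_0}$.

The summands of $A_p$ are the algebras $\BB(pH_{\pi_i})$, where $\pi_i$ runs through the irreducible representations of $A$ that do not annihilate $p$. For a unit vector $x\in pH_{\pi_i}$, the corresponding minimal projection $g\in A_p$ acts on $H$ with range $x\otimes K_{\pi_i}$. On this range $geg$ is the slice $e_{\omega_x}$. The operators $geg$ and $ege=E(g)e$ are unitarily equivalent on the complements of their kernels. Hence the spectral subspace of $e_{\omega_x}$ for $(1/2,1]$ has dimension one if $epH\ne0$ and $i=i_0$, and dimension zero otherwise.

By Lemma \ref{gap}, no slice $e_\rho$ has $1/2$ in its spectrum. This dimension is therefore constant as $\rho$ moves along the segment from $\omega_x$ to $\rho_{\pi_i}$. If $epH=0$, then \eqref{slice} gives $qpH=0$ and we are done. Otherwise, with $\pi=\pi_{i_0}$, it gives
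\[
qpH=pH_\pi\otimes\mathbb C\eta,\qquad\text{where }\|\eta\|=1,\quad e_{\rho_\pi}\eta=\mu\eta,\quad\mu>1/2 .
\]
In particular $\dim qpH=r_{i_0}=\dim epH$.

\emph{Injectivity.} Suppose that $e(x\otimes\eta)=0$ for a unit vector $x\in pH_\pi$. Then $e_{\omega_x}\eta=0$. The state $\rho=\frac1{2\mu}\rho_\pi+(1-\frac1{2\mu})\omega_x$ then satisfies $e_\rho\eta=\eta/2$, contrary to Lemma \ref{gap}.
\end{proof}

At these distances surjectivity does not follow from the triangle inequality, so we count dimensions once more.

\begin{lem}\label{surj}
If $B\subseteq_\gamma A$ with $\gamma<1$, then every injective *-homomorphism $\phi:A\to B$ that fixes $C$ is surjective.
\end{lem}

\begin{proof}
Let $p$ be a finite sum of orthogonal minimal projections of $C^{**}$. The space $pA^{**}p$ is finite dimensional. The map $E$ sends it onto $pB^{**}p$, and $\phi$ sends it injectively into $pB^{**}p$. Hence $\phi(pA^{**}p)=pB^{**}p$. Such projections increase to $z$, which commutes with $B^{**}=E(A^{**})$. Therefore
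\begin{equation}\label{zB}
B^{**}z\subseteq\phi(A^{**}).
\end{equation}
By \eqref{onto}, the right $C$-module map $L:C^n\to B$ given by $L(c)=\sum_iE(v_i)c_i$ is surjective. Suppose that $\phi(A)\ne B$. The matrices whose columns all lie in $L^{-1}(\phi(A))$ then form a proper closed right ideal of $M_n(C)$, and this ideal is annihilated by a pure state. So there are an irreducible representation $\sigma$ of $C$ and a unit vector $\psi\in H_\sigma^n$ orthogonal to $\sigma(c)H_\sigma$ for every column $c\in L^{-1}(\phi(A))$.

Fix a unit vector $\chi\in H_\sigma$. The functional $c\mapsto\langle\sigma(c)\chi,\psi\rangle$ on $C^n$ is nonzero. By the open mapping theorem it equals $\omega\circ L$ for some $\omega\in B^*$ vanishing on $\phi(A)$. Since $\sigma(z)=1$, we have $\omega(b)=\omega(bz)$ for all $b\in B$. Now \eqref{zB} gives $\omega=0$, a contradiction.
\end{proof}

We arrive at the main result.

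\begin{thm}\label{main}
Let $C\subseteq A,B\subseteq D$ be unital inclusions of C*-algebras with a finite index conditional expectation $A\to C$ and a conditional expectation $D\to B$. Put $d=d(A,B)$, and suppose that $d<1/\kappa$, with $\kappa$ as in Definition \ref{kappa}. Then there is a unitary $u\in C'\cap C^*(A,B)$ with
\[
uAu^*=B,\qquad\|u-1\|\le4d+24d^2 .
\]
In particular:
\begin{enumerate}
\item $d<\sqrt{2/3}$ always suffices;
\item if the index has norm less than $4$, then $d<1$ suffices;
\item if $C$ has no finite dimensional representations, then $d<1$ suffices, and one can arrange $\|u-1\|\le2d+3d^2$.
\end{enumerate}
\end{thm}

\begin{proof}
If $d<1/\sqrt2$, or if $C$ has no finite dimensional representations, take $u$ from Theorem \ref{near}. Otherwise take $u=u_0$ from Lemmas \ref{count} and \ref{unitary}; the estimate then holds because $4d>2$. In each case $uAu^*\subseteq B$, and Lemma \ref{surj} gives equality. The three special cases follow from Definition \ref{kappa} and the remark after it.
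\end{proof}

\section{Limits on the Constants}

The condition $d<1$ cannot be relaxed: if $A=C\subsetneq B=D$, then $d(A,B)=1$ and no unitary in $C'$ carries $A$ onto $B$. We now show that the coefficient $2$ in Theorem \ref{near}(2) is optimal, that its hypothesis on $C$ cannot be omitted, and that the expectation onto $B$ is needed.

\begin{exa}[The coefficient $2$]
Let $R=C_r^*(\mathbb Z_m*\mathbb Z_m)$, with canonical trace $\tau$. Let $p_1,\dots,p_m$ and $q_1,\dots,q_m$ be the minimal projections of the two copies of $C^*(\mathbb Z_m)$. In $N=M_{2m}\otimes R$ put
\[
h=\diag(p_1,\dots,p_m,-q_1,\dots,-q_m),\qquad w=e^{i\theta h},\qquad0<\theta<\pi/4 .
\]
Let $\Pi$ be the projection of $\ell^2(\mathbb Z_m*\mathbb Z_m)$ onto the span of the reduced words that begin in the first factor. Then $\|p_i(1-\Pi)\|=\|q_i\Pi\|=m^{-1/2}$. So $p_i$ and $q_i$ lie within $2m^{-1/2}$ of their compressions by $\Pi$ and $1-\Pi$ respectively. It follows that $y=1\otimes(\Pi-\frac12)$ satisfies
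\[
\|w-e^{i\theta y}\|\le\theta\|h-y\|\le\gamma:=\theta\big(\tfrac12+2m^{-1/2}\big).
\]
Let $Q$ be the CAR algebra. Let $C_0$ consist of the functions in $C([0,1],M_2(Q))$ that are diagonal at $0$, and let $\chi_\pm:C_0\to Q$ give the two diagonal entries there. We also write $\chi_\pm$ for ${\rm id}_N\otimes\chi_\pm$. Inside $D=(N\otimes C_0)\oplus(N\otimes Q)\oplus(N\otimes Q)$ define
\begin{align*}
B&=\{(b,\chi_+(b),\chi_-(b)):b\in N\otimes C_0\},\\
A&=\{(a,w\chi_+(a)w^*,w^*\chi_-(a)w):a\in M_{2m}\otimes1\otimes C_0\}.
\end{align*}
Let $C$ be their common copy of $C_0$. It has no finite dimensional representations, and it has finite index in $A\cong M_{2m}(C)$. The first coordinate defines an expectation of $D$ onto $B$.

Given a contraction $a\in M_{2m}\otimes1\otimes C_0$, put $x_\pm=\frac12(w^{\pm1}\chi_\pm(a)w^{\mp1}-\chi_\pm(a))$. Since $y$ commutes with $\chi_\pm(a)$, we have $\|x_\pm\|\le\gamma$. Taking $b=a+\diag(x_+,x_-)$ shows that $A\subseteq_\gamma B$.

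Let $u=(u_0,u_+,u_-)\in C'\cap D$ be a unitary with $uAu^*\subseteq B$. Commutation with $C$ forces $u_\pm\in N$ and $\chi_+(u_0)=\chi_-(u_0)\in N$. Hence $u_+w$ and $u_-w^*$ induce the same map on $M_{2m}$, so $r=wu_-^*u_+w$ lies in $1\otimes R$. Also $\|r-w^2\|\le2\|u-1\|$. The states
\[
\omega_+(x)=\sum_{i=1}^m\tau(p_ix_{ii}),\qquad\omega_-(x)=\sum_{i=1}^m\tau(q_ix_{m+i,m+i})
\]
of $N$ agree on $1\otimes R$, while $\omega_\pm(w^2)=e^{\pm2i\theta}$. Therefore $\|u-1\|\ge\frac12\sin2\theta$. The ratio of this bound to $\gamma$ tends to $2$ as $\theta\to0$ and $m\to\infty$.
\end{exa}

\begin{exa}[Failure of the one-sided theorem at $2\sqrt2/3$]\label{bundle}
Let $V$ be the tautological bundle over the quaternionic projective plane, regarded as a complex bundle of rank two with structure group $SU(2)$. Its symmetric powers satisfy $V\otimes S^2V\cong V\oplus S^3V$. Let $C=C(\mathbb HP^2)$, and let $A$, $B$ and $D$ be the algebras of continuous sections of
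\[
\End(V)\otimes1,\qquad\End(V)\oplus\End(S^3V),\qquad\End(V\otimes S^2V).
\]
The normalised trace $A\to C$ has index $4$, and block compression is a faithful expectation $E:D\to B$.

In a fibre, the two dimensional summand is the range of the isometry $x\mapsto3^{-1/2}\sum_j\sigma_jx\otimes\epsilon_j$, where the $\sigma_j$ are the Pauli matrices. The compression of $a\otimes1$ to this summand is $\frac13\sum_j\sigma_ja\sigma_j=\frac13(2\operatorname{Tr}(a)1-a)$. If $a$ is unitary with eigenvalues $\alpha,\beta$, the compression is normal with eigenvalues $(\alpha+2\beta)/3$ and $(2\alpha+\beta)/3$, both of modulus at least $1/3$. So the two off-diagonal blocks of $a\otimes1$ have norm at most $2\sqrt2/3$. By convexity in each fibre, $A\subseteq_{2\sqrt2/3}B$.

Suppose that a unitary in $D$ carries $A$ into $B$. Then $\End(V)$ embeds unitally in $\End(S^3V)$, so $S^3V\cong V\otimes W$ for a bundle $W$ of rank two. Since $H^2(\mathbb HP^2)=0$, the bundle $W$ has structure group $SU(2)$. Comparing second Chern classes gives $10c_2(V)=2c_2(V)+2c_2(W)$. Thus $W$ is classified by a self-map of $\mathbb HP^2$ of degree $4$ on $H^4$. But the degree $j$ of any such map satisfies $j(j-1)\equiv0\pmod{24}$ \cite{FG}, a contradiction.
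\end{exa}

\begin{exa}[The expectation onto $B$]
Let $C_0=\mathcal K(\ell^2)+\mathbb C1$, and let $w=e^{i\theta p}$, where $0<\theta<\pi$ and $p$ is a projection of infinite rank and corank. Put $A=M_2(C_0)$ and $B=\diag(1,w)A\diag(1,w^*)$. Both contain the diagonal algebra $C=C_0\oplus C_0$, which has index $2$ in $A$, and $d(A,B)\le2\theta$. An isomorphism $A\to B$ fixing $C$ would send $e_{21}\otimes1$ to $e_{21}\otimes x$, where $x\in\mathcal K(\ell^2)+\mathbb Cw$ is nonzero and commutes with $C_0$. No such $x$ exists.
\end{exa}

\end{document}
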